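\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}

\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Hyperpolar actions on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An isometric action is hyperpolar if some flat submanifold meets all of its orbits orthogonally. We classify the irreducible hyperpolar actions of cohomogeneity at least two on arbitrary simply connected homogeneous Riemannian manifolds, up to orbit equivalence and lifting along equivariant submersions. Besides Hermann actions and polar representations there are two further families, given by parabolic subgroups and by linear groups. The first contains actions of arbitrarily large cohomogeneity which do not come from any symmetric space. The radial parts of their Laplacians are elliptic Calogero--Moser operators.
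\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{section} for a proper isometric action is a complete connected immersed submanifold which meets every orbit, and is orthogonal to the orbits wherever it meets them. Actions with a section are called \emph{polar}, and \emph{hyperpolar} if the section is flat. The classical examples are polar representations~\cite{Da} and \emph{Hermann actions}. In the latter, a connected subgroup $H$ of a semisimple group $G$, whose Lie algebra is the fixed point set of an involution, acts on a Riemannian symmetric space $G/K$.

The problem of classifying hyperpolar actions on compact symmetric spaces was posed in~\cite{HPTT} and treated by Kollross~\cite{K02,K17}, who showed that the indecomposable ones of cohomogeneity at least two have the orbits of Hermann actions. For symmetric spaces of non-compact type there are classifications of hyperpolar foliations~\cite{BDT}, of hyperpolar actions of reductive groups~\cite{K11}, of cohomogeneity one actions~\cite{BT,SS} and of polar homogeneous foliations in rank one~\cite{DL}.

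On non-symmetric homogeneous spaces, the published results concern particular families. Polar isotropy actions are studied in~\cite{DDK}. Mucha~\cite{Mu} constructed polar actions on principal bundles over compact symmetric spaces. Kollross~\cite{K20} constructed polar actions on all Damek--Ricci spaces, and those of his main theorem project to real hyperbolic spaces. The polar actions on real Stiefel manifolds of two-frames all project to Grassmannians~\cite{GKR}. This raises the question whether, in cohomogeneity at least two, there is anything beyond actions pulled back from symmetric spaces. We answer it for irreducible hyperpolar actions, on all simply connected homogeneous spaces at once.

All acting groups are connected. We call a polar action \emph{irreducible} if at some point the identity component of the isotropy group acts irreducibly on the normal space of the orbit. For a hyperpolar action on a simply connected manifold the orbit space is a chamber of a Euclidean reflection group~\cite{AT,GZ}, and the condition says that this group is irreducible. Suppose that a group $G$ acts transitively and isometrically on $M$ and on $B$, and that $M\to B$ is an equivariant Riemannian submersion. The action of $H\subseteq G$ on $M$ is a \emph{lift} of its action on $B$ if its orbits are the components of the preimages of the orbits in~$B$. Our first main result is the following.

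\begin{theorem}\label{thm:main}
Every irreducible hyperpolar action of cohomogeneity $k\ge2$ on a simply connected homogeneous Riemannian manifold is orbit equivalent to a lift of an action of a group $H$ on a space $G/K$, with a $G$-invariant metric, of one of the following types.
\begin{enumerate}
\item[(i)] A Hermann action on a symmetric space of compact or non-compact type.
\item[(ii)] An irreducible polar representation on a Euclidean space.
\item[(iii)] $G$ is a non-compact simple group with trivial center and $H$ is the identity component of a maximal parabolic subgroup. The group $K$ is a closed connected subgroup of a maximal compact subgroup $U$, and its action on the flag manifold $G/H=U/(H\cap U)$ with the normal metric is irreducible and hyperpolar of cohomogeneity~$k$.
\item[(iv)] $G=H\ltimes V$ with $H\subseteq\GL(V)$, and $K\subseteq H$ is a compact connected group whose representation on $V$ is irreducible and polar. A section of this representation has an orthonormal basis $e_1,\dots,e_k$ such that $\langle Ze_i,e_j\rangle=0$ for all $Z\in\g h$ and $i\ne j$, and the linear forms $\mu_i(Z)=\langle Ze_i,e_i\rangle$ are orthonormal for some $K$-invariant inner product on $(\g h/\g k)^*$.
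\end{enumerate}
Conversely, for all $G,H,K$ as in \textup{(iii)} or \textup{(iv)} there is a $G$-invariant metric on $G/K$ for which the $H$-action is irreducible and hyperpolar of cohomogeneity $k$, with closed embedded sections.
\end{theorem}

The condition in (iii) involves only compact groups, where the classification of~\cite{K02,K17} applies. Every irreducible symmetric $R$-space $G/H$ of rank at least two gives an example, with $K=H\cap U$. For instance, if $2\le p<q$, the block upper triangular matrices act hyperpolarly on $\SL(p+q,\R)/(\SO(p)\times\SO(q))$. An example of type (iv) is $H=\GL^+(p,\R)\times\SO(q)$ and $K=\SO(p)\times\SO(q)$, acting on the space $V$ of $p\times q$-matrices.

Our second main result shows that type (iii) is a new phenomenon. Here $\sn,\cn,\dn$ are the Jacobi elliptic functions of modulus $\kappa$.

\begin{theorem}\label{thm:ell}
Let $2\le k<\min(a,b,q)$ and $q<a+b$. Let $H\subset\SO_0(a+b,q)$ be the identity component of the stabilizer of an isotropic $k$-plane. For every invariant metric on
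\[
M=\SO_0(a+b,q)/(\SO(a)\times\SO(b)\times\SO(q)),
\]
the $H$-action is irreducible and hyperpolar of cohomogeneity $k$, and it is not orbit equivalent to a lift of an action on a symmetric space. After scaling the metric and possibly interchanging $a$ and $b$, the radial part of the Laplacian is $J^{-1}\sum_i\partial_iJ\partial_i$, in Euclidean coordinates $y_i$ on a section, where
\begin{equation}\label{eq:J}
J=\prod_{i<j}|\sn^2y_i-\sn^2y_j|\,\prod_i|\sn y_i|^{b-k}\,|\cn y_i|^{a-k}\,(\dn y_i)^{k+2-a-b-q}.
\end{equation}
The modulus $\kappa\in[0,1)$ depends on the metric, and every value occurs.
\end{theorem}

For $\kappa\neq0$ this operator is conjugate to an elliptic Calogero--Moser operator of type $BC_k$ in the form of Inozemtsev~\cite{In}, see Remarks~\ref{rem:cm}. Hermann actions produce only trigonometric and hyperbolic functions.

The proof of Theorem~\ref{thm:main} rests on Kollross's theorem for compact symmetric spaces. Passing to maximal subgroups is a standard method in the subject~\cite{K02,BT}, and our use of the compact dual follows~\cite{K11}. The main task is to remove the dependence on the unknown homogeneous metric. We do this by projecting Killing fields onto a section, and by comparing different metrics on the same orbit space.

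Section~\ref{sec:polar} collects facts about sections and Section~\ref{sec:cpt} deals with actions on compact Lie groups. In Section~\ref{sec:red} we reduce to the case where $G$ is semisimple or affine. These two cases are settled in Sections~\ref{sec:ss} and~\ref{sec:aff}. Theorem~\ref{thm:ell} is proved in Section~\ref{sec:ell}.

\section{Polar actions}\label{sec:polar}

We recall some standard facts, see~\cite{PT,GZ,Da}. Let a closed connected group $H$ of isometries of a complete manifold $M$ act hyperpolarly and irreducibly, with cohomogeneity $k\ge2$. Fix a point $o$ whose slice representation $V$ is irreducible and a section $\Sigma$ through $o$, and put $E=T_o\Sigma$. The section is totally geodesic, so $\sigma=\exp_o|_E$ is an isometric immersion of the Euclidean space~$E$. The slice representation is polar with section $E$. Its Weyl group $W$ is an irreducible reflection group on $E$, whose elements are induced by elements of~$H_o$.

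The isometries $\gamma$ of $E$ such that $\sigma\circ\gamma=h\circ\sigma$ for some $h\in H$ form a discrete group $\Gamma\supseteq W$, and $E/\Gamma=M/H$. If $M/H$ is compact, then $\Gamma$ contains a lattice of translations by Bieberbach's theorem.

For a Killing field $X$ on $M$ let $X^\top$ be its component tangent to the section, viewed as a vector field on $E$. It is a Killing field on $E$, because $\Sigma$ is totally geodesic. Thus $X\mapsto X^\top$ takes values in $E\oplus\Lambda^2E$, the sum of the translations and the rotations about~$0$. This map is equivariant for the normalizer of $E$ in $H_o$.

\begin{lemma}\label{lm:weyl}
The $W$-module $\Lambda^2E$ is irreducible and non-trivial, and it occurs neither in $E$ nor in $S^2E$.
\end{lemma}

\begin{proof}
Irreducibility is due to Steinberg, see~\cite[Ch.~V, \S2, Ex.~3]{Bo}. Choose roots $e,f$ which are neither proportional nor orthogonal. The reflections in $e$ and in $f$ both change the sign of $e\wedge f$. No non-zero vector of $E$ has this property. A quadratic form with this property vanishes on both mirrors, so it is a multiple of $\langle e,\cdot\rangle\langle f,\cdot\rangle$, and it is zero since $e\not\perp f$.
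\end{proof}

We say that $H$ is \emph{saturated} if $\g h$ contains every Killing field which is tangent to all $H$-orbits. Replacing $H$ by the identity component of the group of all isometries preserving each orbit, we can always achieve this.

\begin{lemma}\label{lm:sat}
Let $H$ be saturated. An $H$-invariant space of Killing fields on which $X\mapsto X^\top$ vanishes is contained in $\g h$. Every Killing field which normalizes $\g h$ belongs to $\g h$.
\end{lemma}

\begin{proof}
The fields in the first assertion are orthogonal to all sections $h\cdot\Sigma$. Hence they are tangent to the principal orbits, and their flows preserve all orbits. If $X$ normalizes $\g h$, then $\Ad(h)X-X\in\g h$ for all $h\in H$. So $X^\top$ is $W$-invariant, and it vanishes by Lemma~\ref{lm:weyl}. Now apply the first assertion to $\R X+\g h$.
\end{proof}

\section{Actions on compact Lie groups}\label{sec:cpt}

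Let $U$ be a compact connected Lie group with a bi-invariant metric, and let $K_1,K_2$ be closed connected subgroups. The group $K_1\times K_2$ acts on $U$ by $u\mapsto k_1uk_2^{-1}$.

\begin{lemma}[cf.~\cite{HPTT}]\label{lm:flat}
If the quotient metric is flat near one principal orbit, then the action is hyperpolar, and its sections are translates of tori.
\end{lemma}

\begin{proof}
By O'Neill's formula, the normal space at a point $u$ of this orbit is the left translate of an abelian subalgebra $\g a$. The set $u\exp(\g a)$ meets all orbits. It does so orthogonally because $\Ad(\exp\g a)$ fixes $\g a$. The same holds for its closure, which therefore has the same dimension.
\end{proof}

In particular, $K_1\times K_2$ is hyperpolar on $U$ if and only if $K_2$ is hyperpolar on the normal homogeneous space $K_1\backslash U$. In the next theorem, \emph{indecomposable} means not orbit equivalent to a product action on a Riemannian product.

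\begin{theorem}[{\cite[Theorem~A]{K17}}]\label{thm:kol}
If a hyperpolar action on a symmetric space of compact type is indecomposable and has cohomogeneity at least two, then it has the orbits of a Hermann action.
\end{theorem}

We need the following refinement. Its second part will replace all assumptions on the metric.

\begin{proposition}\label{prop:herm}
Suppose that the metric of $U$ is a multiple of the Killing form on the sum of the simple ideals of rank at least two. Let $K_1\times K_2$ act hyperpolarly with cohomogeneity $k\ge2$ and irreducible slice representation at the identity, and let $\exp(\g a)$ be a section. Let $\g q_j$ be the span of $\Ad(K_j)\g a$ and put $\g k_j'=\g q_j^\perp$.
\begin{enumerate}
\item[(a)] $\g k_j'$ is the fixed point algebra of an involution of $\g u$, and contains $\g k_j$. The corresponding group $K_1'\times K_2'$ has the same orbits as $K_1\times K_2$. The irreducible summands of the $K_j'$-module $\g q_j$ are isotropy modules of symmetric spaces of rank at least two.
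\item[(b)] Every $K_j$-equivariant symmetric endomorphism of $\g q_j$ is $K_j'$-equivariant.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The group $W$ acts on $\g a$ by inner automorphisms and irreducibly. Hence the projection of $\g a$ to any ideal of $\g u$ is zero or injective, and it is zero for the center and for simple ideals of rank one. The ideals orthogonal to $\g a$ are tangent to all orbits and can be divided out. So we may assume that $U$ is simply connected and that $\g a$ projects injectively to every simple ideal. The action is then indecomposable. Indeed, one factor of a product action with an irreducible slice is transitive, and this would make an ideal orthogonal to $\g a$.

By Theorem~\ref{thm:kol}, the orbits are those of a group whose Lie algebra $\g s\subset\g u\oplus\g u$ is the fixed point set of an involution. The momenta of the normal vectors to the principal orbits are the pairs $(\Ad(k_1)v,-\Ad(k_2)v)$ with $k_j\in K_j$ and $v\in\g a$. Their span $\g q$ is therefore an $\g s$-submodule of $\g s^\perp$. Now $\g s^\perp$ is a sum of inequivalent irreducible modules, each lying in its own simple ideal or pair of simple ideals, and $\g q$ projects non-trivially to every simple ideal. Thus $\g q=\g s^\perp$.

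The projection of $\g a$ to the $K_2$-fixed vectors of $\g u$ is $W$-invariant, hence zero. Averaging over $K_2$ gives $\g q=\g q_1\oplus\g q_2$, and so $\g s=\g k_1'\oplus\g k_2'$. In particular the involution preserves both copies of $\g u$. Clearly $\g k_j\perp\g q_j$. The assertion on the rank holds because $\g a$ projects injectively onto an abelian subspace of each summand.

(b) We omit the index $j$ and let $T$ be such an endomorphism. Let $\g c$ be the centralizer of $\g a$ in $\g u$. It is also the centralizer of a generic element $e_0\in\g a$. The two groups in (a) have the same principal orbits, and principal isotropy groups act trivially on the normal space. This gives
\begin{equation}\label{eq:fac}
\g k'=\g k+(\g k'\cap\g c).
\end{equation}
For $e\in\g a$, the vector $[Te,e]\in\g k'$ is orthogonal to $\g c$, and it is orthogonal to $\g k$ because $T$ is symmetric and equivariant. So it is zero. Taking $e$ generic we obtain $T\g a\subseteq\g c$.

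It follows from \eqref{eq:fac} that $T[Y,e]\equiv[Y,Te]$ modulo $\g c$ for all $Y\in\g k'$. Put $Y=[X,f]$ with $X\in\g q$ and $f\in\g a$. The left hand side is symmetric in $e$ and $f$, and the right hand side lies in $\g c^\perp$. Therefore
\begin{equation}\label{eq:ad}
\ad(Te)\ad(f)=\ad(Tf)\ad(e)
\end{equation}
on $\g q$. Both sides vanish on $\g c$ and commute with $\ad(e_0)$, and $\g u=\g c+\g q+[e_0,\g q]$. So \eqref{eq:ad} holds on $\g u$.

We now project all vectors to one simple ideal, keeping the notation, and choose a maximal abelian subalgebra $\g t$ of it which contains $\g a$ and $Te_0$. For $X\in\g t$, equation \eqref{eq:ad} with $f=e_0$ shows that $[X,Te]$ centralizes the image of $\ad(e_0)$. This image generates the ideal, so $Te\in\g t$. By \eqref{eq:ad}, the quadratic form
\[
\alpha\longmapsto\alpha(Te)\alpha(f)-\alpha(Tf)\alpha(e)
\]
on $\g t^*$ vanishes on all roots. The sum of the simple roots along any path in the Dynkin diagram is a root, so induction on the length of the path shows that the form is zero. Thus $Te\cdot f=Tf\cdot e$ in $S^2\g t$. Since $\dim\g a\ge2$, unique factorization gives $Te=te$ for a constant $t$.

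Hence $T$ agrees on $\g a$ with an endomorphism of $\g u$ which is scalar on each simple ideal. By $K$-equivariance they agree on $\g q$.
\end{proof}

\section{Reduction to primitive pairs}\label{sec:red}

Let $M$ be simply connected and homogeneous, and let $H$ be as in Section~\ref{sec:polar} and saturated. Choose a Lie algebra $\g g$ of Killing fields which is minimal among the transitive ones containing $\g h$. Choose a maximal proper subalgebra $\g l$ of $\g g$ containing $\g h$, and let $G$ and $L$ be the corresponding connected groups. Then $L$ is not transitive. Since $V$ is irreducible, it follows that
\begin{equation}\label{eq:orbit}
L\cdot o=H\cdot o=:N .
\end{equation}

\begin{lemma}\label{lm:l0}
There is an ideal $\g l_0$ of $\g l$ such that $\g l_0\subseteq\g h$ and $\g l/\g l_0$ is compact semisimple or zero.
\end{lemma}

\begin{proof}
Let $F$ be an $H$-invariant function on the normal bundle of $N$ which is polynomial on the fibers. The flow of $Y\in\g h$ moves a normal vector $\xi$ with covariant derivative $\nabla_\xi Y$. This vector is orthogonal to any section containing $\xi$, because $Y$ is orthogonal to that totally geodesic submanifold. For regular $\xi$ the fiberwise gradient of $F$ is tangent to the section. As $H$ is transitive on $N$, we conclude that $F$ is invariant under normal parallel transport.

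The parallel fiberwise polynomials of degree at most $d$ form a finite-dimensional space. The group $L$ acts on it and preserves the $L^2$-product on the unit ball of a fiber. Let $\g l_1$ be the kernel of this representation of $\g l$. For large $d$ the functions $F$ separate the $H$-orbits in the normal bundle. Using the normal exponential map we get $\g l_1\subseteq\g h$. The algebra $\g l/\g l_1$ is compact. Let $\g l_0$ be the preimage of its center. Then $[\g l_0,\g h]\subseteq\g l_1\subseteq\g h$, so $\g l_0\subseteq\g h$ by Lemma~\ref{lm:sat}.
\end{proof}

\begin{lemma}\label{lm:core}
The largest ideal $\g r$ of $\g g$ contained in $\g l$ is contained in $\g h$.
\end{lemma}

\begin{proof}
Let $\g r_0$ be the smallest ideal of $\g r$ with compact semisimple or zero quotient. It is an ideal of $\g g$, and $\g r_0\subseteq\g l_0\subseteq\g h$. The group $G$ acts on $\g r/\g r_0$ through a compact group. Hence, for $X\in\g r$, the elements $\Ad(g^{-1})X$ are bounded modulo $\g r_0$. Consequently the component of $X$ normal to the $H$-orbits is bounded on $M$, and $X^\top$ is a bounded Killing field on~$E$. It vanishes at $0$ by \eqref{eq:orbit}, so it is zero. Now apply Lemma~\ref{lm:sat}.
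\end{proof}

The algebra $\g l/\g r$ is a maximal subalgebra of $\g g/\g r$ containing no non-zero ideal. Such pairs have a well-known structure. If $\g g/\g r$ has a non-zero abelian ideal, then it is the semidirect product of $\g l/\g r$ with a faithful irreducible module. Otherwise it is simple, or a sum of two isomorphic simple ideals with $\g l/\g r$ embedded diagonally. By Mostow~\cite{Mo55,Mo61}, a maximal subalgebra of a non-compact simple Lie algebra is parabolic or invariant under a Cartan involution. In all cases $\Int(\g g/\g r)$ is closed in $\GL(\g g/\g r)$. In the first case this uses that connected irreducible linear groups are closed.

It follows that $G$ is closed in the isometry group. Indeed, every element of the Lie algebra of $\overline G$ acts on $\g g/\g r$ as an inner derivation. So it differs from an element of $\g g$ by some $X$ with $[X,\g g]\subseteq\g r\subseteq\g h$, and $X\in\g h$ by Lemma~\ref{lm:sat}.

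Thus $G_o$ is compact and connected. Let $K$ be its image in $\Int(\g g/\g r)$. The natural map $\pi\colon M\to\Int(\g g/\g r)/K$ is a Riemannian submersion for a unique invariant metric on the base. By Lemma~\ref{lm:core} our action is a lift of the action on the base. The latter is irreducible and hyperpolar, with section $\pi\circ\sigma$.

From now on we work on the base, and write $G,L,H$ for the images of these groups in $\Int(\g g/\g r)$. Equation \eqref{eq:orbit} and Lemma~\ref{lm:l0} remain valid. The algebra $\g h$ is its own normalizer in $\g g$, so $H$ is closed, and $\g h$ contains all elements of $\g g$ which are tangent to the orbits. We denote by $Q$ the inner product on $(\g g/\g k)^*$ dual to the metric. There are three cases.
\begin{enumerate}
\item[(A)] $G$ is compact semisimple, or $G$ is non-compact simple and $\g l$ is parabolic.
\item[(B)] $G$ is semisimple without compact factors, and $\g l$ is invariant under a Cartan involution.
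\item[(C)] $G$ is the semidirect product of $L$ with a faithful irreducible module.
\end{enumerate}
In case (C) we have $L=H$. For by \eqref{eq:orbit}, the sum of $\g h$ and the module is transitive, and $\g g$ was chosen minimal.

\section{Semisimple groups}\label{sec:ss}

In this section $\beta$ is a positive multiple of the Killing form of $\g g$, which we use to identify $\g g^*$ with~$\g g$. We choose a maximal compact subgroup $U\supseteq K$, with the bi-invariant metric~$-\beta$. Let $\theta$ be the Cartan involution and $\g g=\g u\oplus\g p$ the Cartan decomposition. For a covector $p\in T^*_yE$ define its momentum $m_p\in\g g^*$ by $m_p(X)=p(X^\top(y))$. If $\sigma(y)=g\cdot o$ is a regular point, the covectors $m_p\circ\Ad(g)$ form the conormal space of its orbit, translated to~$o$.

\begin{proposition}\label{prop:A}
In case \textup{(A)} the action is of type \textup{(iii)}, or a lift of a Hermann action on a compact symmetric space.
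\end{proposition}

\begin{proof}
The space $G/L$ is compact, and $L=HL_o$ by \eqref{eq:orbit}. So the orbit space is compact, and $\Gamma$ contains a lattice. For $X\in\g l$ the field $X^\top$ vanishes on this lattice by \eqref{eq:orbit}, and hence identically. Thus $\g l=\g h$ and $G=HU$.

We define a second metric on $E$ by declaring the norm of $p\in T_y^*E$ to be the norm of the restriction of $m_p\circ\Ad(g)$ to $\g u$, where $\sigma(y)=g\cdot o$. This does not depend on the choice of $g$, as $K\subseteq U$. It is positive definite at every point, since $m_p\circ\Ad(g)$ annihilates $\Ad(g^{-1})\g h$ and $\g g=\Ad(g^{-1})\g h+\g u$. We have obtained a smooth $\Gamma$-invariant Riemannian metric on $E$.

On the regular set, this is the quotient metric of the action of $(H\cap U)\times K$ on $U$, under the identification $H\backslash G/K=(H\cap U)\backslash U/K$. By O'Neill's formula it has non-negative sectional curvature there, and by continuity everywhere. It descends to a torus, so it is flat. By Lemma~\ref{lm:flat}, the action of $(H\cap U)\times K$ on $U$ is hyperpolar. Its slice representation at the identity is that of $H\cap K$ on $\g u/(\g h\cap\g u+\g k)=\g g/(\g h+\g k)$, which is irreducible. If $G$ is non-compact, we have arrived at type (iii).

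If $G=U$, we apply Proposition~\ref{prop:herm} with $K_1=H$ and $K_2=K$. Then $\g k_1'=\g h$ by maximality, and $H\times K_2'$ has the same orbits as $H\times K$. The restriction of $Q$ to $\g q_2=(\g g/\g k_2')^*$ is $K_2'$-invariant by part~(b). Hence $G/K\to G/K_2'$ is a Riemannian submersion onto a symmetric space, and $H$ induces a Hermann action on it.
\end{proof}

\begin{proposition}\label{prop:B}
In case \textup{(B)} the action is a lift of a Hermann action on $G/U$.
\end{proposition}

\begin{proof}
The group $L$ has a totally geodesic orbit in $G/U$. The squared distance from this orbit, pulled back to $G/K$, is $H$-invariant. Its differential at $o$ is an $H_o$-fixed conormal vector, so it vanishes. Thus the base point of $G/U$ lies on this orbit, and $\theta\g l=\g l$. We have $\g l\cap\g p\subseteq\g l_0\subseteq\g h$ by Lemma~\ref{lm:l0}, so also $\theta\g h=\g h$. The conormal space $\g l^\perp\cap\g k^\perp$ of $N$ is $\theta$-invariant and irreducible, and it contains $\g l^\perp\cap\g p\ne0$. Therefore we may identify $V$ with $\g l^\perp\cap\g p$. We scale $\beta$ so that this identification is isometric.

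Consider the function $C(p)=\beta(m_p,m_p)$ on $T^*E$. It is given by a $W$-invariant element of $S^2(E\oplus\Lambda^2E)$. By Lemma~\ref{lm:weyl} there is a constant $c$ such that
\[
C(p)=|p|^2+c\,|y\wedge p|^2\qquad(p\in T_y^*E).
\]
On the regular set, $C$ is the reduced Hamiltonian of the pseudo-Riemannian metric on $G/K$ defined by $\beta$. Let $\xi\in E$ be regular. The curve $\exp(t\xi)\cdot o$ is a geodesic of this metric and is $\beta$-orthogonal to the $H$-orbits. For small $t>0$ it therefore projects to a trajectory of $C/2$. Along this trajectory $|y\wedge p|^2$ is constant, and it tends to zero as $t\to0$. So the trajectory is a straight ray. This shows that
\begin{equation}\label{eq:ray}
\exp(t\xi)\cdot o\in H\cdot\sigma(t\xi)\qquad\text{for small }t>0 .
\end{equation}

The trace of $C$ with respect to the flat metric at the point $t\xi$ is $k+c(k-1)t^2|\xi|^2$. By \eqref{eq:ray} it is also the trace of $\beta$ with respect to $Q$ on the space $\g k^\perp\cap\Ad(\exp(-t\xi))\g h^\perp$. Since $\ad\xi$ is diagonalizable over $\R$, Cramer's rule shows that the latter trace is a quotient of two finite sums $\sum_jc_je^{\lambda_jt}$ with constant coefficients. The functions $t^me^{\lambda t}$ are linearly independent, so $c=0$.

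Thus the quotient metric which $\beta$ induces on $H\backslash G/K$ has constant coefficients in the local coordinates $x\mapsto\exp(x)$, $x\in E$. These coefficients are meromorphic functions of $x\in E\otimes\C$. For imaginary $x$ they describe, up to sign, the quotient metric of the action of $H^*\times K$ on the compact dual group $G^*$, where $\g g^*=\g u\oplus i\g p$ and $\g h^*=(\g h\cap\g u)\oplus i(\g h\cap\g p)$ now denote the dual Lie algebras. The group $H^*$ is closed because $\g h^*$ is its own normalizer. By Lemma~\ref{lm:flat} this action is hyperpolar. Its slice representation at the identity is $iV$, with section $iE$. Hence $[E,E]=0$.

It follows that $\exp(E)$ is $\beta$-orthogonal to the orbits of $L\times U$ in $G$. So $L\times U$ and $H\times K$ have the same cohomogeneity, and thus the same orbits. In particular $\g h=\g l$.

Now apply Proposition~\ref{prop:herm} in $G^*$ with $K_1=H^*$, $K_2=K$ and $\g a=iE$. The algebras $\g k_1',\g k_2'$ are $\theta$-invariant. By the maximality of $\g h$ we get $\g k_1'=\g h^*$, so $\g h$ is the fixed point set of an involution of $\g g$. The algebra $\g k_2'$ contains $\g u$. It contains no non-zero ideal, because such an ideal would span $\g g^*$ together with $\g h^*$, while both are orthogonal to $\g a$. Thus $\g k_2'=\g u$. By part (b), the restriction of $Q$ to $\g p$ is $U$-invariant, and $G/K\to G/U$ is a Riemannian submersion.
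\end{proof}

We turn to the existence of the actions of type (iii).

\begin{proposition}\label{prop:par}
Let $G,H,K$ be as in Theorem~\ref{thm:main}\textup{(iii)}. Give $G/K$ the metric induced by $-\beta(\cdot,\theta\,\cdot)$. Then $H$ acts irreducibly and hyperpolarly with cohomogeneity $k$, and the sections are closed and embedded.
\end{proposition}

\begin{proof}
There is a grading $\g g=\bigoplus_j\g g_j$ with $\theta\g g_j=\g g_{-j}$ and $\g h=\bigoplus_{j\ge0}\g g_j$. Put $\g n=\g h^\perp=\bigoplus_{j>0}\g g_j$. The map $e\mapsto\hat e=e+\theta e$ is an $(H\cap U)$-equivariant isomorphism from $\g n$ onto the orthogonal complement of $\g h\cap\g u$ in $\g u$. After conjugating $K$ in $U$, the hyperpolar action of $(H\cap U)\times K$ on $U$ has an irreducible slice at the identity. This is also the slice representation of the $H$-action at $o$. Let $\exp(\g a)$ be a section in $U$, and let $\g e=\{e\in\g n\mid\hat e\in\g a\}$.

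We claim that $\g e\subseteq\g g_1\oplus\g g_2$. The highest degree of the grading is a coefficient of the highest restricted root, so it is at most two unless the restricted root system is exceptional. For the split algebras of types $G_2,F_4,E_6,E_7,E_8$, counting roots gives $\dim\g g_j\le2,3,2,8,20$, respectively, for $j\ge3$. These bounds double for the complex algebras. The remaining algebras are $\g e_{6(2)},\g e_{7(-5)},\g e_{8(-24)}$. They are of type $F_4$, with long roots of multiplicity one and short roots of multiplicity $2,4,8$. For them $\g g_j$, $j\ge3$, consists of at most three long root spaces or of two short ones.

For the split algebra of type $G_2$ the algebra $\g u$ has no simple ideal of rank at least two, so this case does not occur by the proof of Proposition~\ref{prop:herm}. In the other cases there is exactly one such ideal $\g u_1$. Table~\ref{tab} compares the above bounds with the least dimension $d$ of a symmetric space of $\g u_1$ of rank at least two.

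\begin{table}[h]
\begin{tabular}{|c|c|c|c||c|c|c|c|}\hline
$\g g$&$\g u_1$&$d$&bound&$\g g$&$\g u_1$&$d$&bound\\ \hline
$\g f_{4(4)}$&$\g{sp}(3)$&12&3&$\g e_{8(-24)}$&$\g e_7$&54&16\\
$\g e_{6(6)}$&$\g{sp}(4)$&16&2&$\g g_2^\C$&$\g g_2$&8&4\\
$\g e_{7(7)}$&$\g{su}(8)$&24&8&$\g f_4^\C$&$\g f_4$&28&6\\
$\g e_{8(8)}$&$\g{so}(16)$&28&20&$\g e_6^\C$&$\g e_6$&26&4\\
$\g e_{6(2)}$&$\g{su}(6)$&14&4&$\g e_7^\C$&$\g e_7$&54&16\\
$\g e_{7(-5)}$&$\g{so}(12)$&20&8&$\g e_8^\C$&$\g e_8$&112&40\\ \hline
\end{tabular}
\hfill\\[0.5em]
\caption{Bounds for the graded pieces of degree at least three}\label{tab}
\end{table}

By Proposition~\ref{prop:herm} with $K_1=H\cap U$, the span of $\Ad(H\cap U)\g a$ is an irreducible $(H\cap U)$-module of dimension at least $d$. Since $d$ always exceeds the bound, its projections to the pieces of degree at least three vanish. This proves the claim.

For $e,f\in\g e$ it now follows that $[e,f]$ is the part of degree at least two of $[\hat e,\hat f]=0$. So $\g e$ is abelian. Define
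\[
g(e)=\exp(e)\exp(-\hat e),\qquad e\in\g e .
\]
Let $f\in\g e$ and put $\alpha=\Ad(\exp\hat e)f$. Then $\alpha+\theta\alpha=\hat f\in\g a$, so $\alpha\perp\g k$. The left translate to the identity of the derivative of $g$ in the direction $f$ is $\alpha-\hat f=-\theta\alpha$. This vector has the same length as $f$, and it is the metric dual of the covector $\beta(\alpha,\cdot)$. Moreover $\Ad(g(e))\alpha=f\in\g h^\perp$. Hence $e\mapsto g(e)\cdot o$ is an isometric immersion of the Euclidean space $\g e$ which is orthogonal to the $H$-orbits. It meets all orbits because $\exp(\g a)$ is a section in $U$. It is a closed embedding because its projection $e\mapsto\exp(e)U$ to $G/U$ is one.
\end{proof}

\section{Affine groups}\label{sec:aff}

We write the elements of $H\ltimes V$ as pairs $(A,v)$, and those of its Lie algebra as pairs $(Z,w)$. If $K\subseteq H$, the map $(A,v)\mapsto x=A^{-1}v$ identifies $H\backslash G/K$ with $V/K$. The differential of $\langle\xi,x\rangle$, translated to the identity from the left, is the covector
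\begin{equation}\label{eq:con}
(Z,w)\longmapsto\langle\xi,w-Zx\rangle .
\end{equation}

\begin{proposition}\label{prop:C}
In case \textup{(C)} the action is of type \textup{(iv)}, or a lift of an action of type~\textup{(ii)}.
\end{proposition}

\begin{proof}
The compact group $K$ fixes a point $z$ of the affine space $G/H$ and preserves a Euclidean metric on it. The function $gK\mapsto|g^{-1}\cdot0-z|^2$ is $H$-invariant, so its differential vanishes at $o$, as in the proof of Proposition~\ref{prop:B}. Thus $z=0$ and $K\subseteq H$. The slice representation is the representation of $K$ on the module. So we may write $G=H\ltimes V$, where $K$ acts irreducibly and polarly on $V$ with section $E$.

For $x,\xi\in E$ let $\mu(x,\xi)\in(\g h/\g k)^*$ be the form $Z\mapsto\langle Zx,\xi\rangle$. By \eqref{eq:con} the dual of the quotient metric, in the linear coordinates $x\in E$, is
\begin{equation}\label{eq:com}
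|\xi|^2-2Q(\xi,\mu(x,\xi))+Q(\mu(x,\xi),\mu(x,\xi)).
\end{equation}
This formula defines a $W$-invariant Riemannian metric on all of $E$. It is flat. It is complete, because \eqref{eq:com} grows at most quadratically in $x$. So it is isometric to Euclidean space.

Let $\g z\subseteq\g{gl}(E)$ consist of the maps obtained by restricting elements of $\g h$ to $E$ and projecting back to $E$. Let $\g b$ be the Lie algebra generated by $\g z$. For each $Z\in\g z$, the vector field $x\mapsto Zx$ has bounded length by \eqref{eq:con}.

Suppose that $\g b\supseteq\g{so}(E)$. By Chow's theorem, every rotation is then the end point of a path in $\GL(E)$ which is tangent to the translates of $\g z$ and has uniformly bounded length. Hence the spheres $|x|=t$ have diameter bounded independently of $t$, in the metric \eqref{eq:com}. In Euclidean space a compact set has the same diameter as its boundary. As these spheres bound compact sets which exhaust $E$, this is a contradiction.

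By Lemma~\ref{lm:weyl}, the $W$-module $\g b$ therefore consists of symmetric maps, and so it is abelian. Its weight spaces are mutually orthogonal, and $W$ permutes them transitively. A reflection can map a subspace to an orthogonal one only if it is a line. So either $\g b$ consists of scalars, or it is diagonal in an orthonormal basis $e_1,\dots,e_k$ whose lines are permuted transitively by $W$. In the first case we choose any orthonormal basis.

In neither case does $E$ occur in $\g z$, since the $k$-dimensional module of diagonal matrices has a trivial summand. The middle term of \eqref{eq:com} is a $W$-invariant element of $E\otimes\g z$, so it vanishes. Thus \eqref{eq:com} equals
\[
|\xi|^2+\sum_{i,j}q_{ij}\,x_i\xi_i\,x_j\xi_j,\qquad q_{ij}=Q(\mu_i,\mu_j),\quad\mu_i=\mu(e_i,e_i).
\]
The sectional curvature of the plane spanned by $e_i$ and $e_j$ at the origin is $-q_{ij}$. Hence $q_{ij}=0$ for $i\ne j$. The numbers $q_{ii}$ are all equal. If they are positive, the action is of type~(iv).

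Otherwise $\g z=0$, which means that $H$ has the same orbits on $V$ as $K$. Then $H$ is compact, and $G/K\to G/H=V$ is a Riemannian submersion because $K$ is irreducible on $V$. The action is a lift of the representation of $H$ on $V$.
\end{proof}

\begin{proposition}\label{prop:aff}
Let $G,H,K$ be as in Theorem~\ref{thm:main}\textup{(iv)}. Then $H$ acts irreducibly and hyperpolarly for some $G$-invariant metric on $G/K$, with closed embedded sections of dimension~$k$.
\end{proposition}

\begin{proof}
Let $E$ be the span of the $e_i$. The irreducible group $H$ is reductive. It is closed under transposition~\cite{Mo55}, unless its center is a spiral in a field $\C$ of scalars. In that case we add the unit circle of $\C$ to $H$ and $K$. This changes $G/K$ only by a finite covering, and it changes neither the orbits nor the equations $\langle Ze_i,e_j\rangle=0$. So we may write $\g h=\g u\oplus\g p$, with skew and symmetric parts, and $K\subseteq U$.

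We have $\g uE\perp E$, so $\mu_i\in\g p^*$, and $U$ has the same orbits on $V$ as the original group $K$. Thus $U$ is the product of that group and the pointwise stabilizer $U_E$ of $E$. Averaging the given inner product on $\g p^*$ over $U$ therefore keeps the $\mu_i$ orthonormal. We use this averaged product on $\g p$, the given one on $V$ and any $K$-invariant one on $\g u/\g k$, and declare the three summands orthogonal.

Let $D_i\in\g p$ be the dual of $\mu_i$. The squared norm of the form $Z\mapsto\langle Zx,x\rangle$ on $\g p$ is a $U$-invariant function of $x\in V$. At $x\in E$ its gradient is $4\sum_ix_i^2D_ix$, and it must lie in $E$. Comparing coefficients gives $D_iE\subseteq E$. Since $\mu_j(D_i)=\delta_{ij}$, we obtain $D_ie_j=\delta_{ij}e_j$.

The commutator $[D_i,D_j]\in\g u$ annihilates $E$, so it lies in the Lie algebra of $U_E$. This group commutes with $D_j$. Hence $[D_i,D_j]$ is orthogonal to itself for the trace form, and it is zero. Now put
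\[
g(y)=\Bigl(\exp\bigl(-{\textstyle\sum_i}\log(\cosh y_i)D_i\bigr),\ {\textstyle\sum_i}\tanh(y_i)\,e_i\Bigr),\qquad y\in\R^k .
\]
Then $x=\sum_i\sinh(y_i)e_i$, and $g^{-1}\partial_jg=\sech(y_j)\,(-x_jD_j,e_j)$. These vectors are orthonormal. They are the metric duals of the covectors \eqref{eq:con} with $\xi=\sech(y_j)e_j$. So $y\mapsto g(y)\cdot o$ is a flat section. It is a closed embedding, since the map $y\mapsto x$ is a diffeomorphism onto $E$ and $|x|$ is a continuous function on $G/K$. The slice representation at $o$ is $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Section~\ref{sec:red} and Propositions~\ref{prop:A}, \ref{prop:B} and~\ref{prop:C}. The converse is given by Propositions~\ref{prop:par} and~\ref{prop:aff}.
\end{proof}

\section{Elliptic examples}\label{sec:ell}

Let $G=\SO_0(a+b,q)$ act on $\R^a\oplus\R^b\oplus\R^q$, where the last summand is negative definite. Let $K=\SO(a)\times\SO(b)\times\SO(q)$. The module $\g g/\g k$ is the sum of the inequivalent irreducible modules $\R^a\wedge\R^b$, $\R^a\wedge\R^q$ and $\R^b\wedge\R^q$. Let $\Omega_{ab},\Omega_{aq},\Omega_{bq}$ be the sums of the squares of their standard basis vectors, as left-invariant differential operators. The invariant metrics on $G/K$ are those with Laplacian
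\[
\Delta=\lambda_0\Omega_{ab}+\lambda_1\Omega_{aq}+\lambda_2\Omega_{bq},\qquad\lambda_0,\lambda_1,\lambda_2>0 .
\]
After scaling and possibly interchanging $a$ and $b$, we have $\lambda_0+\lambda_2=1$ and $\lambda_1\le\lambda_2$. Put $\kappa^2=\lambda_2-\lambda_1$.

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Choose orthonormal vectors $u_i\in\R^a$, $v_i\in\R^b$, $w_i\in\R^q$ for $1\le i\le k$. Let $H$ stabilize the span $\Pi$ of the vectors $u_i+w_i$. The map $g\mapsto g^{-1}\Pi$ identifies $H$-orbits in $G/K$ with $K$-orbits of isotropic $k$-planes. These are classified by the principal angles $\varphi_1,\dots,\varphi_k$ between $\R^a$ and the projection of the plane to $\R^a\oplus\R^b$. So the cohomogeneity is $k$. The slice representation at $o$ contains the standard action of $\SO(k)\times\SO(b)$ on $\R^k\otimes\R^b$, and is irreducible.

Let $G_0\cong\SO_0(2,1)^k$ be the subgroup whose $i$-th factor acts on the span of $u_i,v_i,w_i$. For $g\in G_0$, the plane $g^{-1}\Pi$ is spanned by the vectors $n_i=\cos\varphi_i\,u_i+\sin\varphi_i\,v_i+w_i$, where $\varphi_i$ depends only on the $i$-th component of $g$. Put $t_i=-\sin\varphi_i\,u_i+\cos\varphi_i\,v_i$. The element
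\[
n_i\wedge t_i=u_i\wedge v_i+w_i\wedge t_i
\]
lies in the nilradical of the stabilizer of $g^{-1}\Pi$ and is orthogonal to $\g k$. Via the Killing form it therefore defines a conormal vector of the $H$-orbit, which is a multiple of $d\varphi_i$. Its metric dual lies in the $i$-th factor of $\g g_0$, and
\[
|d\varphi_i|^2=\lambda_0+\lambda_1\sin^2\varphi_i+\lambda_2\cos^2\varphi_i=1-\kappa^2\sin^2\varphi_i .
\]
The normalized duals are thus commuting orthonormal vector fields on $G_0$, one on each factor, which are orthogonal to the $H$-orbits. Their integral manifold through the identity projects to a flat section, on which $\sin\varphi_i=\sn y_i$.

Next we compute the radial part. The Casimir operator of $\g g$ annihilates all functions on the flag manifold. Hence $\Omega_{bq}=\Omega_{ab}-\Omega_{aq}$ on $H$-invariant functions on $G/K$, and $\Delta=\Omega_{ab}-\kappa^2\Omega_{aq}$. The operator $\Omega_{ab}$ acts as the Laplacian of the Grassmannian of $k$-planes in $\R^{a+b}$. Its radial part is given by the metric $\sum d\varphi_i^2$ and the classical density
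\[
\prod_{i<j}|\sin^2\varphi_i-\sin^2\varphi_j|\,\prod_i|\sin\varphi_i|^{b-k}|\cos\varphi_i|^{a-k}.
\]
Similarly, $\Omega_{aq}$ acts as the Laplacian of the Grassmannian of negative definite $k$-planes in $\R^a\oplus\R^q$, by projecting along $\R^b$. Its radial part is obtained by replacing $(a,b,\varphi_i)$ with $(q,a,\sqrt{-1}\,\tau_i)$ and changing the sign, where $\cosh\tau_i=1/\sin\varphi_i$. In the variables $s_i=\sin^2\varphi_i$ this gives
\begin{align*}
\Omega_{ab}&=\sum_i4s_i(1-s_i)\Bigl[\partial_{s_i}^2+\Bigl(R_i+\frac{b-k+1}{2s_i}\Bigr)\partial_{s_i}\Bigr],\\
\Omega_{aq}&=\sum_i4s_i^2(1-s_i)\Bigl[\partial_{s_i}^2+\Bigl(R_i+\frac{4-a-q}{2s_i}\Bigr)\partial_{s_i}\Bigr],
\end{align*}
where $R_i=\sum_{j\ne i}\frac1{s_i-s_j}-\frac{a-k+1}{2(1-s_i)}$. Therefore
\[
\Delta=\sum_i4s_i(1-s_i)(1-\kappa^2s_i)\Bigl[\partial_{s_i}^2+\Bigl(R_i+\frac{b-k+1}{2s_i}+\frac{\kappa^2(a+b+q-k-3)}{2(1-\kappa^2s_i)}\Bigr)\partial_{s_i}\Bigr].
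\]
Substituting $s_i=\sn^2y_i$, so that $(ds_i/dy_i)^2=4s_i(1-s_i)(1-\kappa^2s_i)$, we obtain \eqref{eq:J}.

Finally, suppose that an action with the same orbits is a lift from a symmetric space $B$, by means of a transitive group $G_1$. By a theorem of Gordon~\cite{Go}, a transitive semisimple group of isometries without compact factors is normal in the identity component of the isometry group. Since $\g k$ is its own normalizer in $\g g$, this component is $G$, up to a finite center. So we may regard $G_1$ as a subgroup of $G$.

If $G_1\ne G$, then $G_1$ lies in a maximal connected subgroup which is transitive on $G/K$. By Mostow's theorem this subgroup is parabolic. Then $K$ is transitive on the isotropic $j$-planes for some $1\le j\le q<a+b$, which is impossible because the principal angles vary. Thus $G$ acts transitively on $B$. It acts trivially on compact and Euclidean factors, so $B$ is a point or the symmetric space of $G$. In both cases $H$ is transitive on $B$. The lift would then be transitive, a contradiction.
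\end{proof}

\begin{remarks}\label{rem:cm}
Let $\kappa\ne0$ and let $\wp$ be the Weierstrass function with the periods of $\sn^2$. Let $\omega_0,\omega_1,\omega_2$ be zeros of $\sn,\cn,\dn$, respectively, and let $\omega_3$ be a pole of $\sn$. Up to an additive constant, $-J^{1/2}\Delta J^{-1/2}$ is the Inozemtsev operator
\[
-\sum_i\partial_i^2-\frac12\sum_{i<j}\bigl(\wp(y_i-y_j)+\wp(y_i+y_j)\bigr)+\sum_i\sum_{l=0}^3\gamma_l(\gamma_l-1)\,\wp(y_i+\omega_l),
\]
where $(2\gamma_0,\dots,2\gamma_3)=(b-k,\ a-k,\ k+2-a-b-q,\ q-k)$. Indeed, near a generic point of each singular divisor, $J^{1/2}$ is a power of the normal coordinate times an even function of it. So the potential $J^{-1/2}\sum_i\partial_i^2J^{1/2}$ has the same poles as the displayed one, and their difference is holomorphic on a compact torus.

Gauge factors of this form are known from the quasi-exact solvability of the Inozemtsev model~\cite{Ta}. Here they arise from the Laplacian of a finite-dimensional homogeneous Riemannian manifold.
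\end{remarks}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:main} determines the irreducible hyperpolar actions of cohomogeneity at least two on simply connected homogeneous spaces, up to lifts. The types (iii) and (iv) are described by necessary and sufficient conditions on the groups. We have not tabulated them, and we have not determined all invariant metrics for which a given action is hyperpolar. Theorem~\ref{thm:ell} shows that these metrics can form families with essentially different radial parts.

Reducible actions and actions with curved sections are not treated here. The examples on Damek--Ricci spaces in~\cite{K20} have hyperbolic sections. It would be interesting to know whether there are irreducible polar actions with curved sections on homogeneous spaces which are not lifted from symmetric spaces of rank one.

\end{document}
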